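\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}%
  \textbf{(\thetheorem)}\quad}

\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{A Short Proof of the Formula for Frobenius Limits over Rings of Invariants}
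\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Hashimoto and Symonds that
  determines the Frobenius limits associated with a finite group acting on a
  polynomial ring. A single splitting, obtained by linear algebra over the
  ground field, settles both the case of the twisted group algebra and that
  of the ring of invariants. The argument works for all finitely generated
  graded modules and shows that the error at the $e$th step is $O(p^{-e})$.
  As an application, we find the Frobenius limits over any graded subalgebra
  over which the polynomial ring is finite.
\end{abstract}

\section{Introduction}

\para
Let $k$ be a field of characteristic $p>0$ with $[k:k^p]=p^{\fd}<\infty$,
and let $B=k[x_1,\ldots,x_d]$, where the degrees of the variables are
arbitrary positive integers. Put $\delta=d+\fd$. Let $G$ be a finite group
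acting faithfully on $B$ by graded $k$-algebra automorphisms, with ring of
invariants $A=B^G$ and twisted group algebra $B*G$.

For a graded module $M$ over $S=A$ or $S=B*G$, Hashimoto and Symonds
\cite{HS} introduced the Frobenius limit
\[
\FL(M)=\lim_{e\to\infty}p^{-\delta e}[{}^eM].
\]
Here ${}^eM$ is the $e$th Frobenius direct image, and the limit is taken in
a normed space $\Theta^\circ(S)$ whose basis consists of the indecomposable
graded modules up to shift. Over $A$, this limit determines the
Hilbert--Kunz multiplicity \cite{Monsky}, the $F$-signature \cite{HL} and
the generalized $F$-signatures \cite{HN}.

\para
Our aim is to give a simple proof of the following statement.

\begin{theorem*}[(\ref{FL.thm}), (\ref{main.thm})]
  Let $M$ be a finitely generated $\mathbb Q$-graded $B*G$-module of rank
  $f$ over $B$. Then
  \[
  \FL(M)=\frac{f}{\abs G}[B*G]
  \]
  in $\Theta^\circ(B*G)$, and
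  \[
  \FL(M^G)=\frac{f}{\abs G}[B]
  =\frac{f}{\abs G}\sum_{i=0}^t
  \frac{\dim_kV_i}{\dim_k\End_{kG}(V_i)}[(B\otimes_kP_i)^G]
  \]
  in $\Theta^\circ(A)$, where $V_0,\ldots,V_t$ are the simple $kG$-modules
  and $P_0,\ldots,P_t$ are their projective covers. In both limits the error
  is $O(p^{-e})$, and the same holds after completion.
\end{theorem*}

For $M$ free over $B$, and without this error term, these are
Theorems~4.13, 4.16 and~5.1 of \cite{HS}.

\para
The proof in \cite{HS} shows that the $B$-free modules form a Frobenius
category, filters its objects by modules of the form $B\otimes_kV$, and uses
a copy of $kG$ inside $B$ to split a free summand off ${}^{e_0}M$ for a
suitable $e_0$. An induction on $e$ then makes the rank of the remainder
small. A further argument is needed over $A$, where small rank does not imply
few generators; it uses the Hilbert--Kunz multiplicity and a formula of
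Watanabe and Yoshida \cite[(2.7)]{WY}. Hashimoto and Kobayashi \cite{HK}
extended the result to small actions of finite group schemes, following
\cite{HS} in the \'etale case. We know of no other earlier proof.

\para
The proof given here has two steps. By Dedekind's lemma, a direct sum of
$\abs G$ shifts of $M$ contains a free $B*G$-module $X$ such that the
quotient is killed by some nonzero $a\in A$ (Lemma~\ref{Dedekind.lem}).
Multiplication by $a$, regarded as a map of Frobenius direct images, then
provides a retraction onto all but a small summand of ${}^eX$
(Proposition~\ref{split.prop}). The second step bounds the number of
generators of the remainder directly, so it applies equally well over $A$.
No filtration, induction on $e$, or Hilbert--Kunz multiplicity is involved,
and no result of \cite{HS} is used.

Both steps have antecedents. The first is a form of the classical fact from
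Galois theory that also underlies \cite{Symonds} and \cite[(4.11)]{HS}. The
idea of comparing generically isomorphic modules and discarding torsion
goes back to Monsky \cite{Monsky}; see also \cite[(3.2), (3.3)]{Tucker}.
Tucker \cite{Tucker} showed that the asymptotic number of free summands of
${}^eM$ is proportional to the rank of $M$, and Smirnov and Tucker \cite{ST}
have a similar formula for surjections onto a fixed module. The point of
Proposition~\ref{split.prop} is that, when one of the two modules comes from
a free $B$-module, one can compare the direct sum decompositions themselves.

Sections~\ref{modules.sec} and~\ref{Theta.sec} recall the definitions and one
standard estimate. The proof is in section~\ref{main.sec}, and
section~\ref{applications.sec} contains the decomposition of $[B]$ and an
extension to other subalgebras of $B$.

\section{Modules and their Frobenius direct images}\label{modules.sec}

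\para\label{setting.par}
Let $k$, $B$, $\fd$ and $\delta$ be as in the introduction. Let $A$ be a
finitely generated graded $k$-subalgebra of $B$ over which $B$ is finite; by
Noether's theorem, $B^G$ is one. We write $\fm$ and $\fm_B$ for the
irrelevant ideals of $A$ and $B$, and $K$ for the field of fractions of $A$.
Then $K\otimes_AB$ is the field of fractions of $B$. A module $T$ is
\emph{torsion} if $K\otimes_AT=0$.

Graded modules are always $\mathbb Q$-graded and finitely generated, and
$M[\lambda]_\nu=M_{\lambda+\nu}$. We put
\[
\mu(M)=\dim_kM/\fm M,
\]
the minimal number of generators of $M$ over $A$. This function is additive
on direct sums and subadditive on short exact sequences.

\para
The algebra $B*G=\bigoplus_{g\in G}gB$ has the commutation rule $gb=g(b)g$,
so $B^G$ is central in it. Throughout, $q=p^e$. For a graded module $M$ over
$A$, $B$ or $B*G$, the direct image ${}^eM=\{{}^em\mid m\in M\}$ is a copy of
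the abelian group $M$, with
\[
b\cdot{}^em={}^e(b^qm),\qquad g\cdot{}^em={}^e(gm),\qquad
\deg{}^em=(\deg m)/q.
\]
This defines an exact functor on graded modules. The $B$-module ${}^eB$ is
free of rank $q^\delta$ on the elements ${}^e(cx_1^{j_1}\cdots x_d^{j_d})$,
where $0\leq j_i<q$ and $c$ runs through a basis of $k$ over $k^q$.

The next estimate is well known; see \cite[(3.2)]{Tucker}.

\begin{lemma}\label{torsion.lem}
  If $T$ is a graded torsion $A$-module, then $\mu({}^eT)=O(q^{\delta-1})$.
\end{lemma}

\begin{proof}
  Let $\fm=(y_1,\ldots,y_r)$. Then
  $\fm^{[q]}:=(y_1^q,\ldots,y_r^q)$ contains $\fm^{rq}$, so
  \[
  \mu({}^eT)=q^{\fd}\dim_kT/\fm^{[q]}T\leq q^{\fd}\dim_kT/\fm^{rq}T.
  \]
  If $T\neq0$, its Hilbert--Samuel polynomial has degree $\dim T\leq d-1$.
\end{proof}

\section{The normed space $\Theta^\circ(S)$}\label{Theta.sec}

\para
We recall the definitions of \cite[section~3]{HS}. Let $S$ be $A$ or $B*G$;
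in the latter case we always take $A=B^G$. The real vector space
$\Theta^\circ(S)$ is generated by the classes $[M]$ of graded $S$-modules,
subject to $[M\oplus N]=[M]+[N]$ and $[M[\lambda]]=[M]$. By the
Krull--Schmidt theorem, the indecomposable modules $N$, taken up to shift,
form a basis. In terms of this basis the norm is
\[
\Bigl\lVert\sum_Nc_N[N]\Bigr\rVert=\sum_N\abs{c_N}\,\ell_S(N/\fm_SN),
\]
where $\ell_S$ is length and $\fm_S=S_{>0}+J(S_0)$ is the graded Jacobson
radical. Thus, for any graded $S$-module $M$, the number $\norm{[M]}$ is the
length of the largest semisimple quotient of the $S$-module $M/\fm M$. In
particular,
\begin{equation}\label{norm.eq}
  \norm{[M]}\leq\mu(M).
\end{equation}

\begin{definition}
  The \emph{Frobenius limit} $\FL(M)$ is the limit of $q^{-\delta}[{}^eM]$
  with respect to this norm as $e\to\infty$, if it exists.
\end{definition}

\para\label{completion.par}
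Let a hat denote $\fm$-adic completion. The same definitions, applied to the
finitely generated ungraded $\hat S$-modules and the Jacobson radical of
$\hat S$, give a normed space $\Theta^\wedge(\hat S)$ and Frobenius limits in
it. Since $\hat M/\fm\hat M=M/\fm M$, we have
$\lVert[\hat M]\rVert=\norm{[M]}$. By the triangle inequality, the linear map
$\Theta^\circ(S)\to\Theta^\wedge(\hat S)$ given by completion does not
increase norms. Completion commutes with ${}^e(-)$, because $\fm$ and
$\fm^{[q]}$ define the same topology, and with $(-)^G$, because $\hat A$ is
flat over $A$. So every formula and error bound below passes to the
completion.

\section{Computation of the Frobenius limit}\label{main.sec}

\para\label{Phi.par}
To treat the two rings together, we define an additive functor $\Phi$ from
$B$-modules to $S$-modules by
\[
\Phi L=
\begin{cases}
  L\text{, regarded as an $A$-module}, & \text{if }S=A,\\
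  S\otimes_BL=\bigoplus_{g\in G}g\otimes L, & \text{if }S=B*G.
\end{cases}
\]
There is a natural identification ${}^e(\Phi L)=\Phi({}^eL)$. In the second
case it matches ${}^e(g\otimes l)$ with $g\otimes{}^el$; on either side,
$b\in B$ acts by replacing $l$ with $g^{-1}(b)^ql$. Also, $\Phi$ takes
multiplication by $a\in A$ to multiplication by $a$.

\begin{proposition}\label{split.prop}
  Let $F$ be a graded free $B$-module of rank $f$. Let $Y$ be a graded
  $S$-module that contains $\Phi F$ as a graded submodule, with $Y/\Phi F$
  torsion. Then
  \[
  \norm{[{}^eY]-fq^\delta[\Phi B]}=O(q^{\delta-1}).
  \]
\end{proposition}

\begin{proof}
  Fix a nonzero homogeneous $a\in A$ with $aY\subset\Phi F$. On ${}^eF$ and
  on ${}^eY$, write $\alpha$ for the homogeneous endomorphism
  ${}^ey\mapsto{}^e(ay)$.

  The $B$-module ${}^eF$ is free of rank $fq^\delta$. Let $\bar\alpha$ be
  the endomorphism that $\alpha$ induces on the vector space
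  ${}^eF/\fm_B{}^eF$. Choose homogeneous $v_1,\ldots,v_s\in{}^eF$ such that
  the residues of $\alpha v_1,\ldots,\alpha v_s$ form a basis of the image
  of $\bar\alpha$. Both families $(v_i)$ and $(\alpha v_i)$ are linearly
  independent modulo $\fm_B$, so by Nakayama's lemma each extends to a
  homogeneous basis of ${}^eF$. The first basis gives a decomposition into
  graded free modules
  \[
  {}^eF=U\oplus W,\qquad U=Bv_1\oplus\cdots\oplus Bv_s,
  \]
  and the second gives a homogeneous $B$-linear map $\rho:{}^eF\to U$ with
  $\rho(\alpha v_i)=v_i$. The rank of $W$ is $\dim_k\Coker\bar\alpha$, the
  minimal number of generators of ${}^e(F/aF)$ over $B$. Hence, by
  Lemma~\ref{torsion.lem},
  \[
  \mu(\Phi W)=\mu(\Phi B)\rank_BW
  \leq\mu(\Phi B)\,\mu({}^e(F/aF))=O(q^{\delta-1}).
  \]

  The composite
  \[
  {}^eY\xrightarrow{\ \alpha\ }{}^e(\Phi F)=\Phi({}^eF)
  \xrightarrow{\ \Phi\rho\ }\Phi U
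  \]
  is $S$-linear, preserves degrees, and is the identity on the submodule
  $\Phi U$ of ${}^eY$. So ${}^eY\cong\Phi U\oplus C$, where
  $C={}^eY/\Phi U$. The exact sequence
  \[
  0\to\Phi W\to C\to{}^e(Y/\Phi F)\to0
  \]
  and Lemma~\ref{torsion.lem} give $\mu(C)=O(q^{\delta-1})$. Finally,
  $fq^\delta[\Phi B]=[\Phi U]+[\Phi W]$, so
  \[
  [{}^eY]-fq^\delta[\Phi B]=[C]-[\Phi W],
  \]
  and (\ref{norm.eq}) completes the proof.
\end{proof}

\para\label{group.par}
For the rest of this section, $G$ is a finite group of order $n$ acting
faithfully on $B$ by graded $k$-algebra automorphisms, $A=B^G$, and $M$ is a
graded $B*G$-module of rank $f$ over $B$. Let $F\subset M$ be a graded free
$B$-submodule of rank $f$, so that $M/F$ is torsion. Any maximal
$B$-linearly independent set of homogeneous elements spans such a submodule.
If $M$ is free over $B$, one can take $F=M$.

\begin{lemma}\label{Dedekind.lem}
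  There are a direct sum $Y$ of $n$ shifts of $M$ and an injective map of
  graded $B*G$-modules $(B*G)\otimes_BF\to Y$ with torsion cokernel.
\end{lemma}

\begin{proof}
  Dedekind's lemma says that distinct homomorphisms from a ring to a field
  are linearly independent over that field. As the action is faithful, the
  vectors $(g(b))_{g\in G}$ with $b\in B$ homogeneous therefore span
  $(K\otimes_AB)^n$. So there are homogeneous $b_1,\ldots,b_n\in B$ such
  that the $n\times n$ matrix $D=(g(b_i))_{i,g}$ has nonzero determinant.

  Put $Y=\bigoplus_{i=1}^nM[\deg b_i]$. The degree-preserving $B$-linear map
  $F\to Y$, $m\mapsto(b_im)_i$, extends to the $B*G$-linear map
  \[
  \varphi:(B*G)\otimes_BF\to Y,\qquad
  \sum_gg\otimes m_g\longmapsto\Bigl(\sum_gg(b_i)\,g(m_g)\Bigr)_i.
  \]
  As an $A$-linear map, $\varphi$ is the map $F^n\to M^n$,
  $(m_g)_g\mapsto(g(m_g))_g$, followed by $D:M^n\to M^n$. Both become
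  bijective on applying $K\otimes_A-$. So the kernel and cokernel of
  $\varphi$ are torsion, and the kernel is zero because $F$ is torsion-free.
\end{proof}

\begin{theorem}\label{FL.thm}
  In the situation of {\rm(\ref{group.par})},
  \[
  \FL(M)=\frac{f}{\abs G}[B*G]\ \text{ in }\Theta^\circ(B*G),\qquad
  \FL(M^G)=\frac{f}{\abs G}[B]\ \text{ in }\Theta^\circ(A),
  \]
  and
  \[
  \FL(\hat M)=\frac{f}{\abs G}[\hat B*G]\ \text{ in }\Theta^\wedge(\hat B*G),
  \qquad
  \FL(\hat M^G)=\frac{f}{\abs G}[\hat B]\ \text{ in }\Theta^\wedge(\hat A).
  \]
  In each case the distance from the $e$th term to the limit is $O(p^{-e})$.
\end{theorem}

\begin{proof}
  Regard $X=(B*G)\otimes_BF$ as a submodule of $Y$ by
  Lemma~\ref{Dedekind.lem}. Since $[{}^eY]=n[{}^eM]$,
  Proposition~\ref{split.prop} with $S=B*G$ gives
  \[
  \norm{n[{}^eM]-fq^\delta[B*G]}=O(q^{\delta-1}).
  \]
  Next, $X^G=\{\sum_gg\otimes m\mid m\in F\}$ is isomorphic to $F$ as a
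  graded $A$-module, and $Y^G/X^G$ is torsion because it embeds in $Y/X$.
  Since $Y^G$ is a direct sum of $n$ shifts of $M^G$,
  Proposition~\ref{split.prop} with $S=A$ gives
  \[
  \norm{n[{}^e(M^G)]-fq^\delta[B]}=O(q^{\delta-1}).
  \]
  Divide both estimates by $nq^\delta$. The complete case follows by
  (\ref{completion.par}).
\end{proof}

\begin{example}
  The error term cannot be improved in general. Let $p$ be odd,
  $B=\mathbb F_p[x]$, and let $G$ be generated by $x\mapsto-x$. Write $B^-$
  for the twist of $B$ by the sign character, so that $B*G\cong B\oplus B^-$.
  The basis $\{{}^e(x^j)\mid0\leq j<q\}$ shows that
  $[{}^eB]=\frac{q+1}2[B]+\frac{q-1}2[B^-]$. Hence
  $q^{-1}[{}^eB]-\frac12[B*G]$ has norm exactly $1/q$.
\end{example}

\section{Applications}\label{applications.sec}

We first express the limit in terms of the representations of $G$. This step
is the same as in \cite[(5.1)]{HS}.

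\begin{theorem}\label{main.thm}
  In the situation of {\rm(\ref{group.par})}, let $V_0,\ldots,V_t$ be the
  simple $kG$-modules, with projective covers $P_0,\ldots,P_t$. Put
  $M_i=(B\otimes_kP_i)^G$, where $G$ acts diagonally. Then
  \[
  \FL(M^G)=\frac{f}{\abs G}[B]
  =\frac{f}{\abs G}\sum_{i=0}^t\frac{\dim_kV_i}{\dim_k\End_{kG}(V_i)}[M_i]
  \]
  in $\Theta^\circ(A)$. The same formula, with all modules completed, holds
  in $\Theta^\wedge(\hat A)$.
\end{theorem}

\begin{proof}
  Let $u_i$ be the multiplicity of $P_i$ as a summand of $kG$. Then
  \[
  \dim_kV_i=\dim_k\Hom_{kG}(kG,V_i)=u_i\dim_k\End_{kG}(V_i).
  \]
  The map $b\mapsto\sum_gg(b)\otimes g$ identifies the graded $A$-module $B$
  with $(B\otimes_kkG)^G\cong\bigoplus_iM_i^{u_i}$. Now apply
  Theorem~\ref{FL.thm}.
\end{proof}

When $S=A$, Proposition~\ref{split.prop} does not mention a group, and it
has the following consequence.

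\begin{corollary}\label{subalgebra.cor}
  Let $A\subset B$ be any subalgebra as in {\rm(\ref{setting.par})}, and let
  $N$ be a graded $A$-module. Then
  \[
  \FL(N)=\frac{\rank_AN}{\rank_AB}[B]
  \]
  in $\Theta^\circ(A)$, with error $O(p^{-e})$, and likewise after
  completion.
\end{corollary}

\begin{proof}
  Choose graded free $A$-submodules $E\subset N$ and $E'\subset B$ with
  torsion quotients. Some nonzero homogeneous $c\in A$ multiplies $B$ into
  $E'$, and so embeds $B$ in $E''=E'[\deg c]$ with torsion cokernel. The maps
  \[
  B\otimes_AE\to E''\otimes_AE\to E''\otimes_AN
  \]
  are injective with torsion cokernels. The first module is $B$-free of rank
  $\rank_AN$, and the last is a direct sum of $\rank_AB$ shifts of $N$. Apply
  Proposition~\ref{split.prop} and (\ref{completion.par}).
\end{proof}

\begin{remark}
  For the invariants of a small linear action of a finite group scheme over
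  a perfect field, and reflexive modules of invariants, the limit in
  Corollary~\ref{subalgebra.cor} was found by Hashimoto and Kobayashi
  \cite{HK}. Taking $N=A$ and reading off the coefficient of $[\hat A]$
  recovers the known formula for the $F$-signature of a ring with a regular
  finite extension; see \cite{HL} and \cite[section~4]{Tucker}.
\end{remark}

\end{document}
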